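\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{\scshape Monochromatic tight components and multicolor Ramsey numbers of hypergraph cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey numbers of long loose cycles in hypergraphs are known asymptotically for two colors. In this paper, we determine them asymptotically for three colors in every uniformity, and for any number $r$ of colors in every uniformity $k>2r$. More generally, suppose that $k-\ell$ does not divide $k$, and that $r\le 3$ or $k-\ell\ge 2r$. We show that the $r$-color Ramsey number of the $k$-uniform $\ell$-cycle with $m$ edges is $\big(k-\ell+\frac{r-1}{\lceil k/(k-\ell)\rceil}+o(1)\big)m$. The proof replaces the case analysis of monochromatic components by a fixed point argument. The same argument shows that if $rs\le k$, then every $r$-coloring of a complete $k$-uniform hypergraph has a monochromatic $(k-O(\sqrt{r\log r}))$-tight component covering all vertex $s$-sets. This strengthens theorems of Gy\'arf\'as and of Lichev and Luo.
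\end{abstract}

\section{Introduction}
Either a graph or its complement is connected. Gy\'arf\'as~\cite{Gya77} found a hypergraph form of this remark of Erd\H{o}s and Rado: whenever the edges of the complete $k$-uniform hypergraph $K_n^k$ are colored with $k$ colors, some color contains a connected spanning subhypergraph. Lichev and Luo~\cite{LL23} placed such results in a general framework, where adjacent edges must share $t$ vertices and a component is measured by the number of vertex $s$-sets it covers. They found the size of the largest monochromatic component up to a factor tending to $1$ as the number of colors grows. They also asked what happens for a fixed number of colors, where density arguments no longer give the right answer.

Much of the interest in monochromatic components comes from the Ramsey theory of cycles. By a method of \L uczak~\cite{Luc99}, a long monochromatic cycle can be built from a monochromatic component that contains a large matching or a similar tiling. In this way, Figaj and \L uczak~\cite{FL07} showed that the three-color Ramsey number of an even cycle of length $m$ is $(2+o(1))m$. For two colors, the Ramsey number of the $k$-uniform loose cycle with $m$ edges is $(k-\frac12+o(1))m$. This was proved for $k=3$ by Haxell, \L uczak, Peng, R\"odl, Ruci\'nski, Simonovits and Skokan~\cite{HLP06}, and for all $k$ by Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi~\cite{GSS08}; see~\cite{GR12,OS14} for some exact values. The two-color problem for tight cycles of length divisible by $k$ was solved asymptotically for $k=3$ in~\cite{HLP09}, and for all $k$ by Pfenninger~\cite{Pfe24}.

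These hypergraph proofs rely on a close study of how red and blue components interact. To the best of our knowledge, no asymptotically sharp result for long loose cycles, or for any other $\ell$-cycles, was known for three or more colors in any uniformity $k\ge3$. In the current paper, we develop a topological approach to monochromatic components that works for any number of colors, and we use it to obtain such results.

\subsection{Notation and terminology}
A \emph{$k$-graph} is a $k$-uniform hypergraph, which we identify with its edge set. The vertex set of $K_n^k$ is $V_n$, and all colorings are edge-colorings. The \emph{$t$-tight components} of a $k$-graph are the classes of the equivalence relation on its edges generated by $|e\cap f|\ge t$. Following~\cite{LL23}, let $M(n,r,k,t,s)$ be the largest $M$ such that every $r$-coloring of $K_n^k$ has a monochromatic $t$-tight component whose edges contain at least $M$ distinct $s$-sets.

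Let $1\le \ell<k$ and $d=k-\ell$. The \emph{$\ell$-cycle} $C_m^{k,\ell}$ has vertex set $\mathbb Z_{md}$ and the $m$ edges $\{id+1,\dots,id+k\}$. It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$. The \emph{windows} of a sequence of length $k+(L-1)d$ are its $L$ segments in positions $id+1,\dots,id+k$. A \emph{path} is such a sequence of distinct vertices whose windows are edges. It \emph{joins} its first and last windows, viewed as ordered edges. The \emph{Ramsey number} $R_r(H)$ is the least $n$ such that every $r$-coloring of $K_n^k$ contains a monochromatic copy of $H$.

Weight functions are nonnegative, and $w(S)=\sum_{v\in S}w(v)$. For a nonnegative vector $y$, we write $|y|=\sum_j y_j$ and $w\cdot y=\sum_j w(j)y_j$. Finally, set
\[d_0(r)=\min\Big(\max(2,r-1),\ \sqrt{2r\ln(3r)}\Big).\]

\subsection{Main results}
There is a standard lower bound for $R_r(C_m^{k,\ell})$. Every vertex of the cycle lies in at most $a=\lceil k/d\rceil$ edges, so no set of fewer than $m/a$ vertices meets all edges. Take disjoint sets $A_1,\dots,A_{r-1}$ of size $\lceil m/a\rceil-1$ and $A_r$ of size $md-1$, and give each edge the least color $i$ for which it meets $A_i$. No color contains the cycle, so
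\begin{equation}\label{eq:LB}
R_r(C_m^{k,\ell})\ge md+(r-1)(\lceil m/a\rceil-1).
\end{equation}
Our main result shows that this coloring is asymptotically optimal.

\begin{theorem}\label{thm:main}
Fix integers $r\ge2$ and $1\le\ell<k$ such that $k-\ell$ does not divide $k$. Suppose that
\begin{equation}\label{eq:range}
k-\ell\ge 2r\qquad\text{or}\qquad r\le\min(9,\,k-\ell+1).
\end{equation}
Then, as $m\to\infty$,
\[R_r(C_m^{k,\ell})=\left(k-\ell+\frac{r-1}{\lceil k/(k-\ell)\rceil}+o(1)\right)m.\]
\end{theorem}

The divisibility assumption forces $k-\ell\ge2$, so~\eqref{eq:range} always holds for $r\le3$. For loose cycles, we obtain the following.

\begin{corollary}
For every $k\ge3$, we have $R_3(C_m^{k,1})=(k+o(1))m$. For every $r\ge2$ and $k>2r$, we have $R_r(C_m^{k,1})=\big(k+\frac{r-3}{2}+o(1)\big)m$.
\end{corollary}

Our method also gives sharp results about the components themselves. The next theorem determines when $M(n,r,k,t,s)$ takes its largest possible value, for all but $O(\sqrt{r\log r})$ values of $t$. The corresponding statement was known for $s=t=1$~\cite{Gya77}, and its ``if'' part was known for $r=2$ and $t\le k/2$~\cite[Theorem~1.4]{LL23}.

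\begin{theorem}\label{thm:shadow}
Let $r\ge2$, $k-t\ge d_0(r)$, $s\le k$ and $n\ge\max(k,rs)$. Then $M(n,r,k,t,s)=\binom ns$ if and only if $rs\le k$.
\end{theorem}

Alon, Frankl and Lov\'asz~\cite{AFL86} proved that every $r$-coloring of $K_n^k$ has a monochromatic matching of size $\frac{n}{k+r-1}-O(1)$, which is best possible. For fractional matchings, the same constant is achieved inside one component.

\begin{theorem}\label{thm:matching}
Fix $r\ge 2$, $k$ and $t$ with $k-t\ge d_0(r)$. Every $r$-coloring of $K_n^k$ has a monochromatic $t$-tight component with a fractional matching of size at least $(1-o(1))\frac{n}{k+r-1}$.
\end{theorem}

\paragraph{Outline of the proofs.}
Suppose that every monochromatic component $C$ is too small for our purposes. Then $C$ has a certificate of this: a missing $s$-set, or, by linear programming duality, a weight function of small total weight for which all edges of $C$ are heavy. Given one component of each color, we can find an edge that their certificates exclude from all of them. The difficulty is that this edge may lie in some other component. We overcome it by choosing the edge so that it changes slowly as the certificates are switched on and off. Brouwer's theorem then produces an edge that is excluded from its own component.

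For weight functions, the edge is obtained by rounding a solution of a linear program with at most $r$ nonzero coordinates. Such a solution can be chosen continuously because each certificate that is switched off frees one dimension. For more than nine colors, we also need a random rounding argument. Finally, we turn the resulting component into a cycle by weak regularity and sampling.

\paragraph{Plan of the paper.}
In Section~\ref{sec:fix}, we prove the fixed point lemma and Theorem~\ref{thm:shadow}. In Section~\ref{sec:weights}, we treat weight functions and prove Theorem~\ref{thm:matching}. In Section~\ref{sec:cycles}, we deduce Theorem~\ref{thm:main}. Section~\ref{sec:end} contains some open problems.

\section{A Fixed Point Lemma}\label{sec:fix}
Fix an $r$-coloring of $K_n^k$, and let $\mathcal C_i$ be the set of $t$-tight components of color $i$. Let $Z_i$ be the star obtained by taking one copy of $[0,1]$ for each $C\in\mathcal C_i$ and identifying all the points $0$. (If $\mathcal C_i$ is empty, $Z_i$ is a point.) We call these copies \emph{legs}, and the position on a leg the \emph{height}. Set $Z=Z_1\times\dots\times Z_r$. For $z\in Z$, let $\sigma(z)$ be the set of components $C$ such that some coordinate of $z$ is at height $1$ on the leg of $C$.

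Let $Z[L]$ be the grid of points all of whose heights are multiples of $1/L$. It divides $Z$ into \emph{cubes} of dimension at most $r$. Two grid points are \emph{adjacent} if they differ by one step in one coordinate. A map $e:Z[L]\to K_n^k$ is \emph{slow} if $|e(z)\setminus e(z')|\le1$ for all adjacent $z,z'$.

The following lemma is in the spirit of the multidimensional Hex theorem~\cite{Gal79}. The idea of combining a fixed point with concentration of measure was used by Azrieli and Shmaya~\cite{AS13} in game theory.

\begin{lemma}\label{lem:fix}
Let $e:Z[L]\to K_n^k$, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $|e(z)\cap e(z')|\ge t$ whenever $z$ and $z'$ are corners of the same cube;
\item $e$ is slow and $k-t\ge d_0(r)$.
\end{enumerate}
Then there are $z\in Z[L]$ and $C\in\sigma(z)$ with $e(z)\in C$.
\end{lemma}
\begin{proof}
Suppose not. Let $\mu$ consist of a probability distribution $\mu_i$ on each nonempty $\mathcal C_i$. Define $z(\mu)\in Z$ as follows. If $\mu_i(C)>1/2$ for some $C$, its $i$th coordinate is on the leg of $C$ at height $\min(1,6\mu_i(C)-3)$; otherwise, it is at height $0$. Round the coordinates of $z(\mu)$ independently to neighboring multiples of $1/L$, preserving the expected heights. This gives a random corner $\zeta$ of a cube. Let $p(C)=\mathbb P(e(\zeta)\in C)$ and $p_i=\sum_{C\in\mathcal C_i}p(C)$. These quantities are continuous in $\mu$. By Brouwer's theorem, the map
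\[\mu_i(C)\longmapsto\frac{\mu_i(C)+p(C)}{1+p_i}\]
has a fixed point, at which $p(C)=p_i\mu_i(C)$ for all $i$ and $C\in\mathcal C_i$.

Consider a color $i$ with $p_i>0$. If $\mu_i(C)\ge2/3$ for some $C$, then $C\in\sigma(\zeta)$ always and $p(C)>0$, contrary to our assumption. Hence
\begin{equation}\label{eq:split}
p(C)<\tfrac23p_i\quad\text{for all }C\in\mathcal C_i.
\end{equation}
In particular, every color that occurs among the possible values of $e(\zeta)$ occurs in at least two components. This contradicts~(a).

Now assume~(b), and set $d=k-t$. Corners that are mapped to different components of the same color are at Hamming distance more than $d$. Thus $d<r$. If $d=r-1\ge2$, then $\zeta$ takes $2^r$ values, and each color that occurs does so on exactly one antipodal pair. This is impossible, since $2^r>2r$.

It remains to treat $d\ge\sqrt{2r\ln(3r)}$. Choose $i$ with $p_i\ge1/r$. By~\eqref{eq:split}, we can split $\mathcal C_i$ into two families of total probability at least $\frac1{3r}$ each. Let $A$ and $B$ be the corresponding sets of corners, and let $\phi$ be the Hamming distance from $\zeta$ to $A$. Then $\phi=0$ on $A$ and $\phi\ge d+1$ on $B$. By McDiarmid's inequality~\cite{McD89}, each of the events $\phi\ge\mathbb E\phi+x$ and $\phi\le\mathbb E\phi-x$ has probability at most $\exp(-2x^2/r)$. Taking $x=(d+1)/2$ shows that $A$ or $B$ has probability less than $\frac1{3r}$, a contradiction.
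\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
If $rs>k$, take disjoint $s$-sets $A_1,\dots,A_r$ and give each edge a color $i$ for which it does not contain $A_i$.

Now let $rs\le k$, and suppose that for each component $C$ there is an ordered $s$-set $A_C$ contained in no edge of $C$. For $z\in Z[s]$, let a coordinate at height $h/s$ on the leg of $C$ contribute the first $h$ elements of $A_C$. Let $U(z)$ be the union of these contributions, so $|U(z)|\le k$. Extend $U(z)$ to a $k$-set $e(z)$ by adding the first unused vertices in a fixed order of $V_n$. The map $e$ is slow, and $A_C\subseteq e(z)$ for all $C\in\sigma(z)$. This contradicts Lemma~\ref{lem:fix}.
\end{proof}

\section{Weighted Components}\label{sec:weights}
From now on, $r$, $k$ and $\ell$ are as in Theorem~\ref{thm:main}, and
\[d=k-\ell,\qquad a=\lceil k/d\rceil,\qquad \rho=k-(a-1)d,\qquad \gamma=\frac a{a-1},\qquad N=ad+r-1.\]
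Note that $a\ge2$, $1\le\rho<d$ and $k=a\rho+(a-1)(d-\rho)$. Given a weight function $w$ on a $k$-set $e$, let $\Phi_w(e)$ be the sum of the $a\rho$ largest weights plus $\gamma$ times the sum of the others. These coefficients add up to $\gamma(k-\rho)=ad$, and the small ones go with the large weights. Therefore,
\begin{equation}\label{eq:Phi}
\Phi_w(e)=\min\Big\{\sum_{v\in e}c_vw(v):\ c\in[1,\gamma]^e,\ \sum_{v\in e} c_v\ge ad\Big\}.
\end{equation}
The coefficients describe the proportions in which a path can use the parts of a complete $k$-partite $k$-graph. The aim of this section is the following result.

\begin{theorem}\label{thm:weights}
Fix $\eps>0$ and let $n$ be sufficiently large. Suppose that $K_n^k$ is $r$-colored, and that each monochromatic $\ell$-tight component $C$ is given a function $w_C:V_n\to[0,1]$ with $w_C(V_n)\le(1-\eps)n/N$. Then some component $C$ has an edge $e$ with $\Phi_{w_C}(e)<1$.
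\end{theorem}

\subsection{Rounding}
Our first lemma is needed only for $r\ge10$. Set $\theta=1/\gamma=1-1/a$. For a weighted set $U$, let $\Psi_w(U)$ be the sum of its weights, where the $\min(a,|U|)$ largest are multiplied by $\theta$. Deleting elements of $U$ does not increase $\Psi_w(U)$.

\begin{lemma}\label{lem:random}
Let $p\in[0,1]^r$, and fix at most $r$ weight functions on $[r]$. There is a subset $U$ of the support of $p$ such that $|U|\ge\frac43(|p|-r\theta)$ and $\Psi_w(U)\le w\cdot p$ for each of these functions $w$.
\end{lemma}
\begin{proof}
Put each $j$ into $U$ independently with probability $\pi_j=\max\big(0,\frac43(p_j-\theta)+\frac1{12}\big)$. Then $\mathbb E|U|\ge\frac43(|p|-r\theta)+\frac r{12}$. So it suffices to show that, for a single $w$, we can ensure $\Psi_w(U)\le w\cdot p$ by deleting at most $\frac1{12}$ elements in expectation.

Discard the indices with $\pi_j=0$. As $\theta\ge\frac12$, the others satisfy
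\[p_j>\theta-\tfrac1{16}\ge\tfrac7{16}\qquad\text{and}\qquad\pi_j\le\tfrac43p_j-\tfrac7{12}.\]
Relabel them so that $w(1)\ge w(2)\ge\cdots$, and set $u_j=|U\cap[j]|$ and $P_j=p_1+\dots+p_j$. The coefficients in $\Psi_w(U)$ of the elements of $U\cap[j]$ add up to $\max(\theta u_j,u_j-1)$. By partial summation, $\Psi_w(U)\le w\cdot p$ holds provided that
\begin{equation}\label{eq:prefix}
\theta u_j\le P_j\quad\text{and}\quad u_j\le P_j+1\qquad\text{for all }j.
\end{equation}

To enforce the first condition, delete every $j\in U$ with $\theta u_j>P_j$. Writing $x=16(p_j-\theta)$, we have $\pi_j=(1+x)/12$, and so
\[\mathbb E\exp\big(16(\theta\mathbf 1_{j\in U}-p_j)\big)\le\tfrac1{12}(1+x)\exp(-x)+\exp(-7)\le\tfrac1{11}.\]
Hence $\mathbb P(\theta u_j>P_j)\le11^{-j}$, and the expected number of deleted elements $j\ge2$ is at most $\frac1{110}$.

To enforce the second condition, delete the first $\Delta$ elements of $U$, where $\Delta$ is the number of positive integers less than $\max_j(u_j-P_j)$. The minimum of $25^x-32x+13$ over the reals is $0.10\ldots>0$, so $1+24\pi_j\le32p_j-13\le25^{p_j}$. Thus $25^{u_j-P_j}$ is a supermartingale, and the maximal inequality gives $\mathbb E\Delta\le\sum_{i\ge1}25^{-i}=\frac1{24}$. If we start from $U\setminus\{1\}$ instead of $U$, this bound improves to $25^{-p_1}/24\le\frac1{96}$.

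If $p_1\ge\theta$, the first procedure never deletes the element $1$, and we are done since $\frac1{110}+\frac1{24}<\frac1{12}$. So let $p_1<\theta$, which gives $\pi_1\le\frac1{12}$. Set $Q=\sum_{j\ge2}(1-p_j)w(j)$. If $p_1w(1)\ge Q$, then $w(U\setminus\{1\})\le w\cdot p$, and it suffices to delete the element $1$.

Otherwise, $(\theta-p_1)w(1)\le Q/7$. If $1\in U$ and $\Psi_w(U)>w\cdot p$, it follows that
\[w(U\setminus\{1\})>\sum_{j\ge2}\Big(p_j-\frac{1-p_j}7\Big)w(j)\ge\frac43\sum_{j\ge2}\pi_jw(j).\]
By independence and Markov's inequality, this case has probability at most $\frac34\pi_1\le\frac1{16}$. We delete nothing if $\Psi_w(U)\le w\cdot p$. Otherwise, we delete the element $1$ if it is present, and apply both procedures to $U\setminus\{1\}$. The expected number of deletions is at most $\frac1{16}+\frac1{110}+\frac1{96}<\frac1{12}$.
\end{proof}

We now describe how to round a vector $y\in\R_{\ge0}^q$ to a $k$-set. A \emph{slot over $j$} is a pair $(j,i)$ with $0\le j\le q$ and $i\in[k]$. For $j\ge1$, it is \emph{open} if $i\le y_j$, and its \emph{value} is $y_j-\gamma(i-1)$. The slots over $0$ are always open and have value $-\infty$. Let $S(y)$ consist of the $k$ open slots of largest value, with ties broken by a fixed order. Given a weight function $w$ on $[q]$, a slot over $j\ge1$ has weight $w(j)$.

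\begin{lemma}\label{lem:slots}
Changing one coordinate of $y$ by less than $1$ replaces at most one element of $S(y)$. Moreover, suppose that $|y|>N$ and that $y$ has at most $r$ nonzero coordinates. Then all slots in $S(y)$ lie over the support of $y$, and the following hold.
\begin{enumerate}[(i)]
\item If $r\le9$, then $\Phi_w(S(y))\le w\cdot y$ for every weight function $w$.
\item If $d\ge2r$, then for any family of at most $r$ weight functions, there is a set $S'$ of $k$ slots over the support of $y$ such that $|S'\setminus S(y)|\le r/2$ and $\Phi_w(S')\le w\cdot y$ for each $w$ in the family.
\end{enumerate}
\end{lemma}
\begin{proof}
The chosen slots over $j\ge1$ are $(j,1),\dots,(j,n_j)$ for some $n_j\le y_j$. Increase $y_j$ by less than $1$. The order of the slots over other indices is unchanged, and $n_j$ does not decrease. If $(j,n_j+2)$ is now open, then $(j,n_j+1)$ was open before and had a larger value than $(j,n_j+2)$ has now. The $k-n_j$ slots that were preferred to it are still preferred to $(j,n_j+2)$. So $n_j$ grows by at most one, proving the first claim.

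Under the additional assumptions, $\sum_j\lfloor y_j\rfloor>N-r\ge k-1$, so no slot over $0$ is chosen. If $\sum_j\min(y_j,\gamma n_j)\ge ad$, give each chosen slot over $j$ the coefficient $\min(y_j/n_j,\gamma)$. Then~\eqref{eq:Phi} shows that $\Phi_w(S(y))\le w\cdot y$ for all $w$, and both (i) and (ii) hold. We may therefore assume that this sum is less than $ad$. Writing $x^+=\max(x,0)$, we get
\begin{equation}\label{eq:deficit}
\sum_j(\gamma n_j-y_j)^+>\gamma\rho\qquad\text{and}\qquad\sum_j(y_j-\gamma n_j)^+>r-1.
\end{equation}
Let $f$ be the least value of a chosen slot, and let $h\ge1$ be the number of nonzero terms in the first sum. Each of them is at most $\gamma-f$. The second sum has at most $r-h$ nonzero terms. Each of them is at most $f$ if $(j,n_j+1)$ is open, and less than $1$ otherwise. So~\eqref{eq:deficit} gives
\[1<f<\gamma(1-\rho/h)\qquad\text{and}\qquad(r-h)f>r-1.\]
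Since $\gamma\le2$, it follows that $a\rho<h\le r/2$ and $2(r-h)(h-1)>h(r-1)$. The last inequality rearranges to $(r-1)(h-2)>2(h-1)^2$. As $h\ge3$ and $(h-1)^2\ge4(h-2)$, we get $r>9$. This proves~(i).

For~(ii), set $x=y/\gamma$ and $p_j=x_j-\lfloor x_j\rfloor$. All terms in~\eqref{eq:deficit} are less than $\gamma$. Hence $S(y)$ contains the set $S_0$ of all slots $(j,i)$ with $i\le x_j$, and $|S_0|=k-h$. Since $|x|>\theta N=k-\rho+(r-1)\theta$, we have $|p|-r\theta>h-\rho-\theta$. Also $h-\rho\ge a\ge4\theta$, so $\frac43(|p|-r\theta)>h-\rho$. Thus Lemma~\ref{lem:random} gives a set $U$ of $h-\rho+1$ indices with $\Psi_w(U)\le w\cdot p$ for all $w$ in the family.

We can find $\rho-1$ disjoint groups in $S_0$, each consisting of $a-1$ slots over the same index. Indeed, the number of disjoint groups available is at least
\[\frac{k-h-r(a-2)}{a-1}\ge d-r\ge r>\rho.\]
Form $S'$ from $S_0$ by enlarging each group with a new slot over its index, and adding a new slot over each $j\in U$. We have added $h\le r/2$ slots, so $|S'|=k$ and $|S'\setminus S(y)|\le r/2$. Given $w$, put the coefficient $1$ on the enlarged groups and on the $a$ heaviest slots coming from $U$, and put $\gamma$ elsewhere. Exactly $a\rho$ coefficients equal $1$, so~\eqref{eq:Phi} gives
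\[\Phi_w(S')\le\gamma w(S_0)+\gamma\Psi_w(U)\le\gamma\,w\cdot x=w\cdot y.\qedhere\]
\end{proof}

\subsection{A continuous choice of sparse vectors}
For a polyhedron $P$, let $P^{(c)}$ be the union of its faces of dimension at most $c$. The following fact is standard, and we include the proof for completeness. Our use of it is related to Karasev's topological central point theorem~\cite{Kar12}.

\begin{lemma}\label{lem:skeleton}
Let $H$ be a closed half-space that meets a polytope $P$. Then $X_c=P^{(c)}\cap H$ is nonempty. Moreover, for $1\le i\le c$, every continuous map from the boundary of an $i$-ball to $X_c$ extends to the ball.
\end{lemma}
\begin{proof}
The half-space contains a vertex of $P$. For each $(c+1)$-dimensional face $F\not\subseteq H$, choose a point of the relative interior of $F$ outside $H$. Moving radially away from it retracts $F\cap H$ onto $\partial F\cap H$. So $X_{c+1}$ deformation retracts to a space obtained from $X_c$ by attaching $(c+1)$-cells, and this does not change $\pi_0,\dots,\pi_{c-1}$. Repeating the argument, we reach the convex set $P\cap H$.
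\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Choose $\eta>0$ sufficiently small in terms of $\eps$ and $N$, with $1/\eta$ an integer. Round all weights up to positive multiples of $\eta$. It suffices to find an edge for the new weights.

\emph{Step 1: finding interchangeable vertices.}
A \emph{selection} is a set $\sigma$ of components of distinct colors. There are $n^{O(1)}$ selections. The values $(w_C(v))_{C\in\sigma}$ divide $V_n$ into at most $\eta^{-r}$ \emph{$\sigma$-classes}. Call a class \emph{large} if it has at least $\eta^{r+1}n$ vertices. At most $\eta n$ vertices lie outside the large $\sigma$-classes.

Set $q=\lfloor\sqrt n\rfloor$. Choose $b_1,\dots,b_q\in V_n$ independently and uniformly, and partition $V_n$ uniformly at random into sets $W_{j,i}$, one for each slot. Let $B_\sigma$ be the set of $j\in[q]$ for which $b_j$ lies in a large $\sigma$-class, and write $w_C(j)$ for $w_C(b_j)$. By Hoeffding's inequality, a direct estimate for the sets $W_{j,i}$, and a union bound, we may assume that every large class meets every $W_{j,i}$, and that
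\begin{equation}\label{eq:sample}
|B_\sigma|\ge(1-2\eta)q\qquad\text{and}\qquad\sum_{j=1}^q w_C(j)\le\Big(\frac{1-\eps}N+2\eta\Big)q
\end{equation}
for all $\sigma$ and $C$. Indeed, each of these $n^{O(1)}$ requirements fails with probability $\exp(-\Omega(\sqrt n))$.

\emph{Step 2: choosing sparse vectors.}
For a nonempty selection $\sigma$, define
\[P_\sigma=\{y\in\R_{\ge0}^q:\ y_j=0\text{ for }j\notin B_\sigma,\ \ w_C\cdot y\le1-\eta\text{ for }C\in\sigma\}.\]
This is a polytope because the weights are positive. Let $H=\{y:\sum_jy_j\ge N+\eta\}$. By~\eqref{eq:sample}, $P_\sigma\cap H$ contains a multiple of the indicator vector of $B_\sigma$. Set $Y_\sigma=P_\sigma^{(r-|\sigma|)}\cap H$.

If $P'$ is the intersection of a polyhedron $P$ with a half-space, then $P'^{(c)}\subseteq P^{(c+1)}$. For $\sigma\subseteq\sigma'$, we have $B_{\sigma'}\subseteq B_\sigma$, so $P_{\sigma'}$ is the intersection of a face of $P_\sigma$ with $|\sigma'\setminus\sigma|$ half-spaces. Hence $Y_{\sigma'}\subseteq Y_\sigma$. The same comparison with $\R_{\ge0}^q$ shows that vectors in $Y_\sigma$ have at most $r$ nonzero coordinates.

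Let $Z$ be as in Section~\ref{sec:fix}, with $t=\ell$. Give it the product cell structure in which every leg is a single edge. We construct a continuous map $y:Z\to\R_{\ge0}^q$ such that
\begin{equation}\label{eq:carrier}
y(z)\in Y_{\sigma(z)}\qquad\text{whenever }\sigma(z)\ne\emptyset,
\end{equation}
treating the cells in order of dimension. On an open cell, $\sigma(z)$ has a constant value $\sigma$. The cell has dimension at most $r-|\sigma|$, and $\sigma(z)\supseteq\sigma$ on its boundary. If $\sigma\neq\emptyset$, the boundary is therefore mapped into $Y_\sigma$, and Lemma~\ref{lem:skeleton} extends the map over the cell. If $\sigma=\emptyset$, we use the convexity of $\R_{\ge0}^q$.

\emph{Step 3: making the changes one at a time.}
Let $\delta=\eta/(3q)$. Choose $L$ so that $|y_j(z)-y_j(z')|\le\delta$ for all $j$ whenever $z$ and $z'$ are within distance $1/L$ in each coordinate. Identify the disjoint union $[q]\cup([q]\times[k])$ with $[J]$. For $z\in Z[LJ]$ and $\alpha\in[J]$, obtain $z^\alpha\in Z[L]$ by replacing each height $h/(LJ)$ with
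\[\frac1L\left\lfloor\frac{h+\alpha-1}{J}\right\rfloor.\]
The points $z,z^1,\dots,z^J$ are within distance $1/L$ of each other in each coordinate, and $\sigma(z)\subseteq\sigma(z^\alpha)$. Moving $z$ to an adjacent grid point changes exactly one $z^\alpha$, and by one step.

Define $\tilde y_j(z)=(y_j(z^j)-\delta)^+$. For each slot $(j,i)$ with $j\ge1$, choose a vertex $v_{j,i}(z)\in W_{j,i}$ depending only on $\sigma'=\sigma(z^{(j,i)})$, and lying in the $\sigma'$-class of $b_j$ whenever $j\in B_{\sigma'}$. Let $v_{0,i}(z)$ be a fixed vertex of $W_{0,i}$. Set
\[e(z)=\{v_{j,i}(z):(j,i)\in S(\tilde y(z))\}.\]
A step in $Z[LJ]$ affects either one vertex $v_{j,i}$ or one coordinate of $\tilde y$, the latter by at most $\delta$. So $e$ is slow by Lemma~\ref{lem:slots}.

\emph{Step 4: applying the fixed point lemma.}
Suppose that $\sigma(z)\ne\emptyset$. Since $y_j(z)-2\delta\le\tilde y_j(z)\le y_j(z)$, it follows from~\eqref{eq:carrier} that $\tilde y(z)$ has at most $r$ nonzero coordinates, that $|\tilde y(z)|>N$, and that $w_C\cdot\tilde y(z)<1$ for all $C\in\sigma(z)$. Moreover, if $\tilde y_j(z)>0$, then $y_j(z^{(j,i)})>0$ for all $i$, and so $j\in B_{\sigma(z^{(j,i)})}$. Thus $w_C(v_{j,i}(z))=w_C(j)$ for all such $j$ and all $C\in\sigma(z)$.

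If $r\le\min(9,d+1)$, then Lemma~\ref{lem:slots}(i) gives $\Phi_{w_C}(e(z))<1$ for all $z$ and $C\in\sigma(z)$. As $d\ge\max(2,r-1)$, Lemma~\ref{lem:fix}(b) finishes the proof.

If $d\ge2r$, then Lemma~\ref{lem:slots}(ii) gives, for each $z$, an edge $e'(z)$ with $|e'(z)\setminus e(z)|\le r/2$ and $\Phi_{w_C}(e'(z))<1$ for all $C\in\sigma(z)$. (Take $e'(z)=e(z)$ if $\sigma(z)=\emptyset$.) For corners $z,z'$ of one cube, we have $|e'(z)\setminus e'(z')|\le\frac r2+r+\frac r2\le d$. So Lemma~\ref{lem:fix}(a) applies to $e'$ and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Set $N=k+r-1$, and suppose that no component has a fractional matching of size $(1-\eps)n/N$. By duality, each component $C$ has a function $w_C:V_n\to[0,1]$ of total weight at most $(1-\eps)n/N$ with $w_C(e)\ge1$ for all $e\in C$. Repeat the preceding construction for $t$-tight components, with this $N$ and with $\gamma=1$. If $\sigma(z)\neq\emptyset$, then $\sum_j\lfloor\tilde y_j(z)\rfloor\ge k$, so no slot over $0$ is chosen. Hence $w_C(e(z))\le w_C\cdot\tilde y(z)<1$ for all $C\in\sigma(z)$, contradicting Lemma~\ref{lem:fix}(b).
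\end{proof}

\section{From Components to Cycles}\label{sec:cycles}
We use two classical results. The first is the counting form of a theorem of Erd\H{o}s, and the second is the weak regularity lemma.

\begin{theorem}[\cite{Erd64,ES83}]\label{thm:Erdos}
For all $g,H\in\mathbb N$ and $\eta>0$, there is $\kappa>0$ such that the following holds for large $n$. If $T\subseteq V_n^g$ and $|T|\ge\eta n^g$, then there are at least $\kappa n^{gH}$ arrays of distinct vertices, with $g$ rows and $H$ columns, in which every choice of one vertex from each row gives an element of $T$.
\end{theorem}

\begin{theorem}[see~\cite{Chu91}]\label{thm:reg}
For all $k$ and $\xi>0$, there is $T_0$ such that every $k$-graph on $n\ge T_0$ vertices has disjoint clusters $U_1,\dots,U_T$ of equal size, with $1/\xi\le T\le T_0$, that cover all but $\xi n$ vertices and have the following property. All but $\xi T^k$ of the $k$-sets of clusters are \emph{regular}: passing to subsets of relative size at least $\xi$ changes their density of crossing edges by at most $\xi$.
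\end{theorem}

\subsection{Paths in complete partite hypergraphs}
Let $F_h$ be the complete $k$-partite $k$-graph with $a\rho$ parts of size $(a-1)h$ and $k-a\rho$ parts of size $ah$. It has $a(a-1)hd$ vertices. A \emph{walk} is a word over $[k]$ all of whose windows are permutations. Replacing letters by distinct vertices of the corresponding parts turns a walk into a path in a complete $k$-partite $k$-graph. Facts like the following underlie the work of K\"uhn, Mycroft and Osthus~\cite{KMO10} on Hamilton $\ell$-cycles.

\begin{lemma}\label{lem:paths}
Let $L_0=k^3+1$ and $c=2L_0+2$.
\begin{enumerate}[(i)]
\item For $L\ge L_0$, any two permutations are the first and last windows of a walk with $L$ windows.
\item For $c\le L\le a(a-1)(h-c)$, any two disjoint ordered edges of $F_h$ are joined by a path with $L$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Record the current window on $\mathbb Z_k$, putting the letter in position $x$ into the cell $x\bmod k$. The $i$th step of a walk permutes the letters in the cells $(i-1)d+1,\dots,id$ arbitrarily. During any $k$ consecutive steps, $(i-1)d$ runs through all multiples of $\gcd(d,k)$ modulo $k$. Since $d\nmid k$, we have $\gcd(d,k)<d$, so any two adjacent cells lie in one of these intervals. Thus we can perform any adjacent transposition in $k$ steps, and any rearrangement in $k^3$ or more steps.

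(ii) Every window contains $a$ consecutive positions from each of the residue classes $1,\dots,\rho$ modulo $d$, and $a-1$ from each other class. Give each class of the first kind $a$ letters of its own, corresponding to small parts. Give each other class $a-1$ letters of its own, corresponding to large parts. Repeating these letters cyclically along each class produces a walk. Take $L-2L_0+2$ windows of it, and use~(i) to attach the prescribed ends. Each small part is used at most $L/a+c\le(a-1)h$ times, and each large part at most $L/(a-1)+c\le ah$ times.
\end{proof}

\subsection{Linked sets and tilings}
Let $G$ be a $k$-graph on $V_n$. We say that $D\subseteq G$ is \emph{$K$-linked} if, for every set $X$ of at most $n/K$ vertices, any two disjoint ordered edges of $D$ are joined by a path in $G$ that has at most $K$ vertices and meets $X$ only within these two edges.

\begin{lemma}\label{lem:linked}
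For every $\eta>0$, there is $K$ such that the following holds for large $n$. Every $k$-graph $G$ on $V_n$ has a family of at most $K$ disjoint $K$-linked sets such that, for each $\ell\le j\le k$, all but $\eta n^{2k-j}$ of the pairs $(e,e')\in G^2$ with $|e\cap e'|=j$ have both edges in the same member of the family.
\end{lemma}
\begin{proof}
Choose $1/K\ll\beta\ll\delta\ll\eta,1/k$. A path with $2L_0$ edges has $b=(2L_0-1)d-k$ vertices outside its end edges. Define a graph $\Gamma$ with vertex set $G$, in which two disjoint edges are adjacent if, in all orderings, they are joined by at least $\delta n^b$ such paths.

Fix $j$, and call a pair with $|e\cap e'|=j$ \emph{bad} if it has fewer than $\delta n^k$ common neighbors in $\Gamma$. We claim that fewer than $\frac\eta2n^g$ pairs are bad, where $g=2k-j$. Suppose otherwise, and write bad pairs as $g$-tuples whose first $k$ entries form $e$ and whose last $k$ entries form $e'$. Theorem~\ref{thm:Erdos} with $H=b+2$ gives $\kappa n^{gH}$ arrays, where $\kappa$ depends only on $\eta$ and $k$. In an array, let $(e,e')$ be the first column, and let $f$ be the first $k$ entries of the second column.

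For any orderings of $e$ and $f$, Lemma~\ref{lem:paths}(i) gives a fixed list of $b$ positions in the other columns that completes them to a path in every array. The same holds for $e'$ and $f$. Indeed, take a walk with $L_0$ windows in the last $k$ rows whose final $\ell$ letters are shared rows, and continue with a walk with $L_0$ windows in the first $k$ rows. Consequently, there are at most $2\delta n^{gH}$ arrays in which $f$ is not a common neighbor of $e$ and $e'$. Since $(e,e')$ is bad, there are at most $\delta n^{gH}$ other arrays. As $3\delta<\kappa$, the claim follows.

As long as a component of $\Gamma$ has a partition $A\cup B$ with fewer than $\beta|A||B|$ crossing edges, delete these edges. Then delete the edges of all components of order less than $\beta n^k$. Our family consists of the other components, of which there are at most $1/\beta$. At most $2\beta n^{2k}$ edges were deleted, so at most $8\beta n^k/\delta$ vertices of $\Gamma$ lost $\delta n^k/2$ or more neighbors. They occur in at most $\frac\eta2n^g$ of the pairs under consideration. Every other pair that is not bad still has a common neighbor, as required.

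It remains to show that each member $D$ is $K$-linked. Its minimum degree is at least $\beta(|D|-1)\ge\beta^2n^k/2$. Given $e,f\in D$, let $A_1$ be the neighborhood of $f$. Obtain $A_{i+1}$ from $A_i$ by adding all vertices with at least $\beta^3n^k/4$ neighbors in $A_i$. The density between $A_i$ and $D\setminus A_i$ is at least $\beta$, so $|D\setminus A_{i+1}|\le(1-\beta/2)|D\setminus A_i|$. Hence, for some $i$ bounded in terms of $\beta$, the vertex $e$ has at least $\beta^2n^k/4$ neighbors in $A_i$. We can therefore walk from $e$ to $A_1$ in boundedly many steps, with at least $\beta^3n^k/4$ choices at each step. Choose the $k$-sets on this walk greedily, disjoint from each other and from $X\cup e\cup f$. Then append $f$, and join consecutive $k$-sets greedily by paths through new vertices outside $X$.
\end{proof}

The next lemma is a routine combination of regularity and linear programming duality; compare~\cite{HHP19}.

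\begin{lemma}\label{lem:tiling}
Fix $\eta>0$ and $h$, and let $D$ be a $k$-graph on $V_n$, where $n$ is large. There is $w:V_n\to[0,1]$ such that $\Phi_w(e)\ge1$ for all but $\eta n^k$ edges $e\in D$, and $D$ contains disjoint copies of $F_h$ covering at least $ad\,w(V_n)-\eta n$ vertices.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:reg} with $\xi\ll\eta,1/k$. Let $R$ be the $k$-graph on $[T]$ of regular $k$-sets of density at least $2\xi$. All but $\eta n^k$ edges of $D$ cross a member of $R$. Introduce a variable $x_{f,c}\ge0$ for each $f\in R$ and each $c\in\{1,\gamma\}^f$ with exactly $a\rho$ entries equal to $1$. Maximize $\sum x_{f,c}$ subject to $\sum_{f\ni i}\sum_c c_ix_{f,c}\le1$ for all $i\in[T]$, and call the optimum $\nu$. By duality, there is $w:[T]\to[0,1]$ with total weight $\nu$ and $\Phi_w(f)\ge1$ for all $f\in R$. Give each vertex the weight of its cluster, and all other vertices weight $0$. Then $w(V_n)=\nu|U_1|$.

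For each $(f,c)$, greedily take $\big\lfloor(1-\xi)x_{f,c}|U_1|/((a-1)h)\big\rfloor$ copies of $F_h$, each with $c_i(a-1)h$ vertices in $U_i$ for $i\in f$. A $\xi$-fraction of each cluster always remains unused, so the next copy exists by regularity and Theorem~\ref{thm:Erdos}. The copies cover $(1-\xi)ad\,\nu|U_1|-O(1)$ vertices.
\end{proof}

\subsection{Finding the cycle}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N/a=d+(r-1)/a$, in view of~\eqref{eq:LB} it suffices to prove the following for every small $\eps>0$. If $n$ is large and $\eps n\le m\le(1-5\eps)an/N$, then every $r$-coloring of $K_n^k$ contains a monochromatic $C_m^{k,\ell}$. Choose constants with
\[1/n\ll1/h\ll1/K\ll\eta\ll1/n_1\ll\eps,1/k,1/r.\]
Apply Lemma~\ref{lem:linked} to each color, and let $\mathcal D$ be the resulting family of at most $rK$ linked sets. Apply Lemma~\ref{lem:tiling} to each $D\in\mathcal D$, with $\eta/K$ in place of $\eta$, to obtain a function $w_D$.

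We claim that $w_D(V_n)>(1-2\eps)n/N$ for some $D$. Suppose not, and sample $n_1$ vertices independently and uniformly. As $\eta\ll1/n_1$, the following hold with probability at least $2/3$:
\begin{itemize}
\item the sampled vertices are distinct;
\item every edge $e$ of the sample lies in some $D\in\mathcal D$ and satisfies $\Phi_{w_D}(e)\ge1$;
\item any two edges of the sample that have the same color and share at least $\ell$ vertices lie in the same $D$.
\end{itemize}
Condition on $k$ of the sampled vertices. They determine the set $D$ containing their edge, if there is one, and the other $n_1-k$ vertices are independent of them. By Hoeffding's inequality, the sample has $w_D$-weight more than $(1-\eps)n_1/N$ with probability at most $\exp(-\eps^2n_1/N^2)$. The sum of this bound over all $\binom{n_1}k$ choices is less than $1/3$. So there is a sample in which every monochromatic $\ell$-tight component lies in some $D$, and the functions $w_D$ contradict Theorem~\ref{thm:weights}. This proves the claim.

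Fix such a $D$. It contains disjoint copies $F^1,\dots,F^q$ of $F_h$, where $q\le n/h$ and
\[q\,a(a-1)h\ge(1-3\eps)an/N.\]
Choose disjoint ordered edges $e_i,f_i$ in each $F^i$. For each $i\in\mathbb Z_q$ in turn, use the fact that $D$ is $K$-linked to join $f_i$ to $e_{i+1}$ by a path in the color of $D$. In doing so, let $X$ consist of all vertices used so far, including those of all $e_j$ and $f_j$, and of all copies $F^j$ in which at least $\sqrt h$ vertices have been used. At most $(K+2k)q$ vertices are ever used, so $|X|\le2(K+2k)n/\sqrt h\le n/K$, as needed.

At the end, at most $\sqrt h+K$ vertices of each $F^i$ have been used. So $e_i$, $f_i$ and the unused vertices of $F^i$ contain a copy of $F_{h'}$ through $e_i$ and $f_i$, where $h'=\lceil(1-\eps)h\rceil$. By Lemma~\ref{lem:paths}(ii), we can join $e_i$ to $f_i$ inside it by a path with any number of edges between $c$ and $a(a-1)(h'-c)$. Together, all these paths form a monochromatic $\ell$-cycle. Its possible numbers of edges form an interval. The lower end is at most $(K+c)q\le\eps n$, and the upper end is at least $q\big(a(a-1)(h'-c)-1\big)\ge(1-5\eps)an/N$. So the interval contains $m$.
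\end{proof}

\section{Concluding remarks}\label{sec:end}
In this paper, we used a fixed point argument to obtain sharp results on monochromatic components and cycles for a fixed number of colors. Several cases remain open. In particular, Theorem~\ref{thm:shadow} answers the question of Lichev and Luo~\cite[Problem~5.1]{LL23} only in the range $rs\le k$; it does not give the value of $M(n,r,k,t,s)$ when $rs>k$.

We do not know whether the assumption~\eqref{eq:range} is needed. For graphs, the analogue of~\eqref{eq:LB} for even cycles is not sharp for four colors, because the coloring given by the affine plane of order $3$ does better. Such colorings appear to be much less effective in higher uniformities, which suggests the following question.

\begin{problem}
Is $R_r(C_m^{k,1})=\big(k+\frac{r-3}2+o(1)\big)m$ for all $k\ge3$ and $r\ge2$?
\end{problem}

Finally, Theorem~\ref{thm:main} does not cover the case where $k-\ell$ divides $k$, which includes tight cycles. Theorem~\ref{thm:matching} still gives a component with a fractional matching of the right size when $k-\ell\ge d_0(r)$. However, Lemma~\ref{lem:paths}(i) fails, and two edges of the same component need not be joined by a path. We expect the same formula to hold.

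\begin{conjecture}
For every $r$, there is $d_1(r)$ such that the following holds. If $d=k-\ell\ge d_1(r)$ divides $k$, then $R_r(C_m^{k,\ell})=\big(1+\frac{r-1}k+o(1)\big)md$ as $m\to\infty$ through multiples of $k/d$.
\end{conjecture}

\end{document}
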